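\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\pC}{{}^{\prime}\mathscr{C}}

\title[Lusztig's category $\sC_k$: a short proof and a correction]
{Lusztig's category $\sC_k$ of multi-loop algebra representations:
a short proof of Kumar's theorem and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}
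Kumar proved that, for $k'<k$ and $k\geq 2$, the induced module
$\E^{k'}_{\lambda,k}$ over a multi-loop algebra can belong to Lusztig's
category $\sC_k$ only if $\E^{k-1}_{\lambda,k}$ is irreducible. We give a
short proof of this theorem and of the commutator theorem behind it. Kumar
inferred that Lusztig's Question $Q_2$ has a negative answer. We show that this
inference is incorrect: $\E^{k-1}_{\lambda,k}$ is always irreducible, and
Questions $Q_1$ and $Q_2$ both have affirmative answers.

\section{Introduction}
Let $G$ be a simply-connected simple algebraic group in characteristic $p>0$,
with set of dominant weights $X_+$. In \cite{Lu2}, Lusztig constructed a
sequence $E^0_\lambda,E^1_\lambda,\dots$ in the Grothendieck group of $G$,
which starts from the Weyl module of highest weight $\lambda\in X_+$ and, for
$p$ very large, stabilizes at the simple module. In \cite{Lu3} he proposed a
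counterpart in characteristic zero. We recall it in the notation of \cite{Ku}.

Let $\fg$ be the complex simple Lie algebra of the type of $G$, with normalized
invariant form $\langle\,,\rangle$ and dual Coxeter number $h^\vee$. Put
$A_k=\C[t_1^{\pm1},\dots,t_k^{\pm1}]$. The multi-loop algebra is
$\tg_k=(\fg\otimes A_k)\oplus\C c_1\oplus\dots\oplus\C c_k$, where the $c_i$
are central and
\begin{equation}\label{bracket}
[x\otimes{\bf t}^{\bf n},\,y\otimes{\bf t}^{\bf m}]
=[x,y]\otimes{\bf t}^{{\bf n}+{\bf m}}
+\delta_{{\bf n}+{\bf m},0}\,\langle x,y\rangle\sum_i n_ic_i .
\end{equation}
Write $\pC_k$ for the category of $\tg_k$-modules in which each $c_i$ is the
scalar $-p^i-h^\vee$. For $k\geq1$, put
\begin{gather*}
\fn_k=\fg\otimes t_k^{-1}A_{k-1}[t_k^{-1}],\qquad
\fn_k^+=\fg\otimes t_kA_{k-1}[t_k],\\
\tg_k^+=\tg_{k-1}\oplus\C c_k\oplus\fn_k^+ .
\end{gather*}
(The subalgebra $\fn_k$ is called $\hat{\fg}_k^-$ in \cite{Ku}.) Extend
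$V\in\pC_{k-1}$ to $\tg_k^+$ by $\fn_k^+V=0$ and $c_k=-p^k-h^\vee$. This gives
an exact functor $\Ind^k_{k-1}\colon\pC_{k-1}\to\pC_k$,
$$
\Ind^k_{k-1}(V)=U(\tg_k)\otimes_{U(\tg_k^+)}V=U(\fn_k)\otimes V .
$$
Let $\E^0_{\lambda,0}$ be the irreducible $\fg$-module $V(\lambda)$ of highest
weight $\lambda$. For $k\geq 1$, set
$\E^{k'}_{\lambda,k}=\Ind^k_{k-1}(\E^{k'}_{\lambda,k-1})$ for $0\leq k'<k$, and
choose an irreducible quotient $\E^k_{\lambda,k}$ of the cyclic module
$\E^{k-1}_{\lambda,k}$. There are then surjections
\begin{equation}\label{chain}
\E^0_{\lambda,k}\twoheadrightarrow\E^1_{\lambda,k}\twoheadrightarrow\dots
\twoheadrightarrow\E^k_{\lambda,k}.
\end{equation}
Our proofs apply to any such choices. We shall see that there is only one
choice, and that it is the one made in \cite{Ku} (cf.\ Remark \ref{same}).
The objects of $\sC_k$ are the modules of finite length in $\pC_k$ whose
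composition factors are among the $\E^k_{\mu,k}$, $\mu\in X_+$. As numbered in
\cite{Ku}, the first three of Lusztig's questions are the following.

\vskip1ex\noindent
{\bf Question $Q_1$:} {\it Is the irreducible quotient of $\E^0_{\lambda,k}$
unique?}

\vskip1ex\noindent
{\bf Question $Q_2$:} {\it Is $\E^{k'}_{\lambda,k}$ an object of $\sC_k$
whenever $0\leq k'\leq k$?}

\vskip1ex\noindent
{\bf Question $Q_3$:} {\it Are the multiplicities
$[\E^{k'}_{\lambda,k}:\E^k_{\mu,k}]$ the coefficients of $E^{k'}_\lambda$ in
the basis $\{E^k_\mu\}$?}

\vskip1ex
For $k=1$, Questions $Q_1$ and $Q_2$ were answered affirmatively in \cite{KL}.
For $k\geq2$, Kumar proved the next two statements
\cite[Theorem 1 and Corollary 2]{Ku}. The first is the technical core of his
paper and the second is its main result.

\begin{theorem}\label{A}
Let $k\geq2$ and $Z\in U(\fn_k)\setminus\C$. Then
$[\fg\otimes t_{k-1}^r,Z]\neq0$ for every sufficiently large $r$.
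\end{theorem}

\begin{corollary}\label{B}
Let $k\geq2$ and $\lambda\in X_+$. If $\E^{k'}_{\lambda,k}\in\sC_k$ for some
$k'<k$, then $\E^{k-1}_{\lambda,k}$ is an irreducible $\tg_k$-module.
\end{corollary}

We prove each of them in one paragraph, for all $\fg$ and all $k\geq 2$ (cf.\
Theorem \ref{comm} and Corollary \ref{main}). The idea of testing vectors
against $\fg\otimes t_{k-1}^r$ with $r$ large is Kumar's, as is the passage to
the top PBW component of $Z$. He then follows an extremal monomial through two
cases, according to whether root vectors occur in it. We take the differential
of the top component instead, and use only that $\fg$ has no center. Our
deduction of the corollary keeps the computation of \cite[Corollary 7]{Ku}.
It dispenses with the derivations $d_1,\dots,d_k$ adjoined in \cite{Ku}, and so
with the comparisons of irreducibility in
\cite[Proposition 10 and Theorem 12]{Ku}.

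In \cite{Ku}, Corollary \ref{B} is stated together with the assertion that
$Q_2$ has a negative answer for all $\fg$ and all $k\geq2$. \emph{We do not
prove that assertion, because it is false.} To deduce it from Corollary
\ref{B} one needs a weight $\lambda$ for which $\E^{k-1}_{\lambda,k}$ is
reducible. No such weight is exhibited in \cite{Ku}, and the following result
shows that none exists (cf.\ Theorem \ref{ind} and Corollary \ref{answers}).

\begin{theorem}\label{C}
Let $k\geq2$ and $\lambda,\mu\in X_+$. The modules $\E^{k'}_{\lambda,k}$ with
$1\leq k'\leq k$ are irreducible and equal to one another. Questions $Q_1$ and
$Q_2$ have affirmative answers, and
$$[\E^0_{\lambda,k}:\E^k_{\mu,k}]=[\E^0_{\lambda,1}:\E^1_{\mu,1}].$$
\end{theorem}

The question that does fail is $Q_3$ (cf.\ Remark \ref{Q3}).
Section \ref{short}, which proves Kumar's two statements, does not depend on
Theorem \ref{C}.

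Theorem \ref{C} is an instance of a phenomenon familiar from Futorny's imaginary
Verma modules \cite{F}: at nonzero level, induction of this type tends to
preserve irreducibility. See \cite{FK2} for affine algebras, and
\cite{BC,FK1} for Verma type modules over toroidal algebras. The closest result
we know is that of Jing and Wang \cite[Section 4]{JW}, for
$\fg=\mathfrak{sl}_2$, $k=2$, $c_1\neq0$ and $c_2=0$. It says that every nonzero
submodule of a Verma module meets the affine Verma module from which it is
induced. The element $Y$ in our proof of Theorem \ref{ind} is chosen as in
their argument. Detecting the level by pairing modes of large opposite
degrees, as in our Lemma \ref{level}, is also a known device (cf.\
\cite[Section 4]{FK2}).

\section{Commutators and the category $\sC_k$}\label{short}

\begin{definition}\label{defs}
Let $k\geq1$. A $\tg_k$-module is \emph{smooth} if each of its vectors is
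killed by all the $x\otimes{\bf t}^{\bf n}$ with $n_k$ sufficiently large. The
\emph{depth} of $x\otimes{\bf t}^{\bf n}$ is $-n_k$. Depth grades
$\Ind^k_{k-1}(V)$ by the nonnegative integers, with $1\otimes V$ in depth $0$.
Hence $\Ind^k_{k-1}(V)$ and its subquotients are smooth. In particular, every
$\E^{k'}_{\lambda,k}$ is smooth.

Now let $k\geq2$. Abbreviate $t=t_{k-1}$, $\fn=\fn_k$, $\fn^+=\fn_k^+$ and
$\Ind=\Ind^k_{k-1}$, and regard $\fg\otimes A_k$ as an $A_k$-module. The
\emph{degree} of $x\otimes{\bf t}^{\bf n}$ is $n_{k-1}$; this defines a
$\mathbb{Z}$-grading of $U(\fn)$. Fix a basis $\{e_a\}$ of $\fg$. The elements
$e_a\otimes{\bf t}^{\bf n}$ with $n_k<0$ form a basis of $\fn$, and we call
them the \emph{variables}.
\end{definition}

\begin{theorem}\label{comm}
Let $k\geq2$ and $Z\in U(\fn)\setminus\C$. There is an $x\in\fg$ such that
$[x\otimes t^r,Z]\neq0$ for every sufficiently large $r$.
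\end{theorem}

\begin{proof}
Let $P\in S^d(\fn)$, $d\geq1$, be the top PBW component of $Z$. Let
$b_1,\dots,b_m$ be the variables occurring in $P$, and let their degrees lie in
$[-N,N]$. The differential
$\sum_i b_i\otimes\partial P/\partial b_i\in\fn\otimes S(\fn)$ is nonzero. As
$\fg$ has no center, $\fn$ has no nonzero $\fg$-invariants, so for some
$x\in\fg$,
\begin{equation}\label{tensor}
\sum_i\,[x,b_i]\otimes\frac{\partial P}{\partial b_i}\neq0 .
\end{equation}
The derivation $\ad(x\otimes t^r)$ of $\fn$ sends $b_i$ to $t^r[x,b_i]$. Hence
the image of $[x\otimes t^r,Z]$ in $S^d(\fn)$ is
\begin{equation}\label{product}
\sum_i\,\bigl(t^r[x,b_i]\bigr)\,\frac{\partial P}{\partial b_i}.
\end{equation}
If $r>2N$, the linear forms $t^r[x,b_i]$ involve only variables of degree $>N$,
whereas the $\partial P/\partial b_i$ involve only variables of degree
$\leq N$. Multiplication is injective on the tensor product of polynomial rings
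in disjoint sets of variables, and $t^r$ is invertible on $\fn$. So
\eqref{tensor} implies that \eqref{product} is nonzero.
\end{proof}

\begin{corollary}\label{main}
Let $k\geq2$ and $\lambda\in X_+$. No proper submodule of
$\E^{k-1}_{\lambda,k}$ is isomorphic to any $\E^k_{\mu,k}$. Consequently, if
$\E^{k'}_{\lambda,k}\in\sC_k$ for some $k'<k$, then $\E^{k-1}_{\lambda,k}$ is
irreducible.
\end{corollary}

\begin{proof}
Put $V=\E^{k-1}_{\lambda,k-1}$, and let $M\simeq\E^k_{\mu,k}$ be a submodule of
$\E^{k-1}_{\lambda,k}=U(\fn)\otimes V$. Since $M$ is generated by an image of
the smooth $\tg_{k-1}$-module $\E^{k-1}_{\mu,k-1}$, it contains a vector
$v\neq0$ killed by $\fg\otimes t^r$ for all large $r$. Write
$v=\sum_iZ_i\otimes w_i$ with the $w_i\in V$ linearly independent. As $V$ is
smooth too, for all large $r$ and all $x\in\fg$ we have
$$0=(x\otimes t^r)\,v=\sum_i\,[x\otimes t^r,Z_i]\otimes w_i .$$
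By Theorem \ref{comm}, every $Z_i$ is a scalar. Thus $v$ lies in the
irreducible $\tg_{k-1}$-module $1\otimes V$, which generates
$\E^{k-1}_{\lambda,k}$, and so $M=\E^{k-1}_{\lambda,k}$. Finally, if
$\E^{k'}_{\lambda,k}\in\sC_k$, then $\E^{k-1}_{\lambda,k}\in\sC_k$ by
\eqref{chain}, and so such a submodule $M$ exists.
\end{proof}

This completes the proofs of Theorem \ref{A} and Corollary \ref{B}.

\section{Questions $Q_1$, $Q_2$ and $Q_3$}

We keep the notation of Definition \ref{defs}, with $k\geq2$. So far the values
of the $c_i$ have played no role. We now use that $c_{k-1}$ acts by the nonzero
scalar $\ell=-p^{k-1}-h^\vee$.

\begin{lemma}\label{level}
Let $W\in\pC_{k-1}$ be smooth, let $w_1,\dots,w_m\in W$, and let
$u_1,\dots,u_m\in\fg\otimes A_{k-1}$ be linearly independent. Suppose that
\begin{equation}\label{relation}
\sum_i\bigl(t^{-r}[y,u_i]\bigr)\,w_i=0
\quad\text{for all $y\in\fg$ and all large $r$}.
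\end{equation}
Then $w_1=\dots=w_m=0$.
\end{lemma}

\begin{proof}
For $u,u'\in\fg\otimes A_{k-1}$, let $(u|u')$ be the constant term of the
Laurent polynomial $\langle u,u'\rangle$. This form is nondegenerate and
$\fg$-invariant. By \eqref{bracket},
$$[t^ru,\,t^{-r}u']=[u,u']+r\,(u|u')\,c_{k-1}\quad\text{in }\tg_{k-1}.$$
Fix $u$ and $y$. For large $r$ the element $t^ru$ kills all the $w_i$, so
applying it to \eqref{relation} gives
$$\sum_i\,[u,[y,u_i]]\,w_i+r\ell\sum_i\,([u,y]\,|\,u_i)\,w_i=0 .$$
Neither sum depends on $r$, and $\ell\neq0$. Hence the second sum vanishes. The
elements $[u,y]$ span $\fg\otimes A_{k-1}$, and the linear forms
$(\,\cdot\,|u_i)$ are independent. Therefore each $w_i$ is zero.
\end{proof}

\begin{theorem}\label{ind}
Let $k\geq2$ and let $V\in\pC_{k-1}$ be smooth.
\begin{enumerate}
\item[(a)] The subspace of $\Ind(V)$ killed by $\fn^+$ is $1\otimes V$.
\item[(b)] The map $V'\mapsto\Ind(V')$ is an isomorphism from the lattice of
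submodules of $V$ onto that of $\Ind(V)$. In particular, $\Ind(V)$ is
irreducible if $V$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that $\fn^+v=0$ and $v\notin1\otimes V$. Order the variables, and
write $v$ as a finite sum of terms $a_1\cdots a_d\otimes w$ with distinct
ordered monomials $a_1\cdots a_d$ and nonzero $w\in V$. Choose $N$ such that
$\sum_s|\deg a_s|\leq N$ for each term. Let $j\geq1$ be the \emph{least} depth
of a variable occurring in $v$, and let
$$b_i=t_k^{-j}u_i,\qquad u_i\in\fg\otimes A_{k-1},\quad 1\leq i\leq m,$$
be the variables of depth $j$ that occur. Let $\partial_i$ be the linear
operator on $U(\fn)$ which differentiates ordered monomials formally with
respect to $b_i$. Then $v_i:=(\partial_i\otimes1)v$ is nonzero.

Take $y\in\fg$ and $r>2N$, and put $Y=y\otimes t^{-r}t_k^j\in\fn^+$. On each
term of $v$,
$$
Y(a_1\cdots a_d\otimes w)
=\sum_s a_1\cdots a_{s-1}\,[Y,a_s]\,a_{s+1}\cdots a_d\otimes w .
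$$
If $a_s$ has depth $>j$, then $[Y,a_s]\in\fn$. Otherwise $a_s=b_i$ for some
$i$, and $[Y,b_i]=t^{-r}[y,u_i]\in\fg\otimes A_{k-1}$; there is no central term
because $r\neq\deg b_i$. In this case, moving $[Y,b_i]$ to the right turns the
summand into
$$
a_1\cdots a_{s-1}a_{s+1}\cdots a_d\otimes[Y,b_i]\,w
\;+\;a_1\cdots a_{s-1}\bigl[[Y,b_i],\,a_{s+1}\cdots a_d\bigr]\otimes w ,
$$
where the last commutator lies in $U(\fn)$. Adding up, we obtain
\begin{equation}\label{split}
0=Yv=\sum_i\bigl(1\otimes t^{-r}[y,u_i]\bigr)\,v_i+R ,
\end{equation}
where $R$ collects the terms in which $Y$ has been absorbed into the factor
$U(\fn)$.

Grade $U(\fn)\otimes V$ by the degree of the first factor alone. Each term of
$R$ has degree $\deg(a_1\cdots a_d)-r\leq N-r<-N$, while the sum over $i$ in
\eqref{split} lies in degrees $\geq-N$. So that sum vanishes by itself, for all
$y\in\fg$ and all $r>2N$. Let $W$ be $U(\fn)\otimes V$ with $\tg_{k-1}$ acting
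on the second factor only. It is a direct sum of copies of $V$, hence smooth.
Lemma \ref{level} gives $v_i=0$ for all $i$, a contradiction.

(b) We can recover $V'$ from $\Ind(V')$ by intersecting with $1\otimes V$, so it
is enough to show that every submodule $M\subset\Ind(V)$ is induced. Put
$V'=\{w\in V:1\otimes w\in M\}$. Then $\bar M=M/\Ind(V')$ is a submodule of
$\Ind(V/V')$ whose intersection with $1\otimes(V/V')$ is zero. Suppose that
$\bar M\neq0$. Choose a nonzero $v\in\bar M$ for which the largest depth of a
homogeneous component is as small as possible. Since $\fn^+$ lowers depth,
$\fn^+v=0$. This contradicts (a) for the smooth module $V/V'$. Hence
$M=\Ind(V')$.
\end{proof}

It remains to descend to $k=1$. The facts needed there are known (cf.\
\cite{KL}). We recall the standard argument, which applies to every $\fg$. Here
$\rho$ is half the sum of the positive roots.

\begin{lemma}\label{affine}
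The module $\E^0_{\lambda,1}$ has a unique maximal submodule and belongs to
$\sC_1$. The modules $\E^1_{\mu,1}$, $\mu\in X_+$, are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
Since $c_1+h^\vee=-p\neq0$, the Sugawara operator $L_0$ acts on the smooth
modules in $\pC_1$ and commutes with module maps (cf.\ \cite[Lecture 10]{KRR}).
It satisfies $[L_0,x\otimes t_1^n]=-n\,x\otimes t_1^n$. On a $\fg$-highest
weight vector of weight $\mu$ killed by $\fn_1^+$, it acts by
$-\gamma(\mu)/2p$, where $\gamma(\mu)=\langle\mu,\mu+2\rho\rangle$.

Thus $L_0$ acts by $n-\gamma(\lambda)/2p$ on the part of $\E^0_{\lambda,1}$ of
depth $n$, which is finite dimensional. So all submodules are graded by depth.
The proper ones lie in positive depth, and therefore so does their sum. This
gives the unique maximal submodule. The lowest eigenspace of $L_0$ in
$\E^1_{\mu,1}$ is $V(\mu)$, which determines $\mu$.

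Let $Q$ be a nonzero subquotient of $\E^0_{\lambda,1}$, and let $n$ be its least
depth. In depth $n$ there is a $\fg$-highest weight vector of $Q$, of some
weight $\mu\in X_+$, and it is killed by $\fn_1^+$. If $Q$ is irreducible, it
follows that $Q\simeq\E^1_{\mu,1}$. In any case
$2pn=\gamma(\lambda)-\gamma(\mu)\leq\gamma(\lambda)$. So the length of
$\E^0_{\lambda,1}$ is at most the dimension of its part of depth
$\leq\gamma(\lambda)/2p$.
\end{proof}

\begin{corollary}\label{answers}
Let $k\geq2$ and $\lambda,\mu\in X_+$. Then $\E^0_{\lambda,k}$ has a unique
maximal submodule, and
$\E^1_{\lambda,k}=\E^2_{\lambda,k}=\dots=\E^k_{\lambda,k}$. Moreover,
$\E^0_{\lambda,k}\in\sC_k$ and
$[\E^0_{\lambda,k}:\E^k_{\mu,k}]=[\E^0_{\lambda,1}:\E^1_{\mu,1}]$.
In particular, Questions $Q_1$ and $Q_2$ have affirmative answers.
\end{corollary}

\begin{proof}
Put $I=\Ind^k_{k-1}\circ\dots\circ\Ind^2_1$. Each of these functors is exact
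and produces smooth modules, so Theorem \ref{ind} applies at every stage. Hence,
on smooth modules in $\pC_1$, the functor $I$ preserves lattices of submodules
by (b), and keeps non-isomorphic modules non-isomorphic by (a).

By Lemma \ref{affine}, the module $\E^0_{\lambda,k}=I(\E^0_{\lambda,1})$
therefore has a unique maximal submodule. The module
$\E^1_{\lambda,k}=I(\E^1_{\lambda,1})$ is irreducible, so all the maps in
\eqref{chain} after the first are isomorphisms. Finally, $I$ carries a
composition series of $\E^0_{\lambda,1}$ to one of $\E^0_{\lambda,k}$, and it
turns each factor $\E^1_{\mu,1}$ into $\E^k_{\mu,k}$.
\end{proof}

\begin{remark}\label{same}
In \cite{Ku}, the module $\E^k_{\lambda,k}$ is taken to be the irreducible
quotient of $\E^0_{\lambda,k}$ over the algebra obtained by adjoining the degree
derivations $d_1,\dots,d_k$ to $\tg_k$. This is the same module as ours.
Indeed, the torus $(\C^*)^k$ acts compatibly on $\tg_k$ and on
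$\E^0_{\lambda,k}$ by rescaling the $t_i$. It must preserve the unique maximal
$\tg_k$-submodule. That submodule is therefore stable under the $d_i$, and so is
also the maximal submodule for the enlarged algebra.
\end{remark}

\begin{remark}\label{Q3}
Write $E^1_\nu=\sum_\mu\mathcal{P}_{\mu,\nu}E^0_\mu$. Lusztig's recursion
\cite{Lu2} gives
$$
E^k_{p^{k-1}\nu}=\sum_{\mu\in X_+}\mathcal{P}_{\mu,\nu}\,E^{k-1}_{p^{k-1}\mu}.
$$
On the other hand, for $k\geq2$ the matrix
$[\E^{k-1}_{\lambda,k}:\E^k_{\mu,k}]$ is the identity, by Corollary
\ref{answers}. So $Q_3$ has a negative answer for every $k\geq2$ as soon as
$(\mathcal{P}_{\mu,\nu})$ is not the identity matrix. This happens, for example,
for $G=\operatorname{SL}_2$ and $p$ odd, where $E^1_p=E^0_p-E^0_{p-2}$.
\end{remark}

\begin{thebibliography}{KRR}

\bibitem[BC]{BC} S. Berman and B. Cox: Enveloping algebras and representations
of toroidal Lie algebras, {\it Pacific J. Math.} {\bf 165}, 239--267 (1994).

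\bibitem[F]{F} V. Futorny: Imaginary Verma modules for affine Lie algebras,
{\it Canad. Math. Bull.} {\bf 37}, 213--218 (1994).

\bibitem[FK1]{FK1} V. Futorny and I. Kashuba: Verma type modules for toroidal
Lie algebras, {\it Comm. Algebra} {\bf 27}, 3979--3991 (1999).

\bibitem[FK2]{FK2} V. Futorny and I. Kashuba: Structure of parabolically
induced modules for affine Kac-Moody algebras, arXiv:1610.07082 (2016).

\bibitem[JW]{JW} N. Jing and C. Wang: Modules of the toroidal Lie algebra
$\widehat{\widehat{\mathfrak{sl}}}_2$, arXiv:1508.07392 (2015).

\bibitem[KRR]{KRR} V. Kac, A. Raina and N. Rozhkovskaya: {\it Bombay Lectures on
Highest Weight Representations of Infinite Dimensional Lie Algebras} (second
edition), World Scientific (2013).

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig: Tensor structures arising from
affine Lie algebras I, {\it J. Amer. Math. Soc.} {\bf 6}, 905--947 (1993).

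\bibitem[Ku]{Ku} S. Kumar: Category $\sC_k$ of multi-loop algebra
representations versus modular representations: Questions of G. Lusztig, arXiv
preprint (May 2022). All references are to this version.

\bibitem[Lu2]{Lu2} G. Lusztig: On the character of certain irreducible modular
representations, {\it Represent. Theory} {\bf 19}, 3--8 (2015).

\bibitem[Lu3]{Lu3} G. Lusztig: Comments on my papers, paper [229],
arXiv:1707.09368 (v7) (2021).

\end{thebibliography}
\end{document}
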